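# A short proof of the decomposition theorem for local separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs, Knappe and Kurkofka construct, from the local separations of a finite graph, a canonical graph-decomposition that equals the folded tangle tree-decomposition of the graph's local cover. We give a much shorter proof of their theorem, for the same construction and the same range of parameters. It rests on a triangle inequality in the cover and an uncrossing argument in a $2\times2$ array. We also show that, in one boundary case, a formula in the construction must be read with directed edges.

## 1. Introduction

Robertson and Seymour [RS] proved that every finite graph has a tree-decomposition that efficiently distinguishes its tangles. Canonical versions for locally finite graphs appear in [EKT, CK]. Diestel, Jacobs, Knappe and Kurkofka [DJKK] applied these to the $r$-local cover $G_r$ of a graph $G$ and folded the result back to $G$. Since $G_r$ is usually infinite, one wants to construct such decompositions inside $G$. Carmesin [C] developed a theory of local separators of size at most two. Jacobs, Knappe and Kurkofka then proved the following. All terms are defined in Section 2.

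**Theorem** ([JKK, Theorems 1 and 2]). *Let $G$ be a finite connected graph, and let $r,k\in\mathbb N$ with $k<K(G,r)$.*

1. *$\mathcal H_r^{\le k}(G)$ is a canonical graph-decomposition of $G$ that represents all $r$-local bottlenecks of order at most $k$.*
2. *$\mathcal H_r^{\le k}(G_r)$ is a canonical tangle tree-decomposition of $G_r$ of scope $k$.*
3. *$\mathcal H_r^{\le k}(G)$ is canonically isomorphic to the folding of $\mathcal H_r^{\le k}(G_r)$.*
4. *$\mathcal H_r^{\le k}(G)$ refines $\mathcal H_r^{\le \ell}(G)$ for all $\ell\le k$.*

*Moreover, there is an algorithm that computes $\mathcal H_r^{\le k}(G)$.*

The only previous proof we know is that of [JKK], which runs through more than seventy numbered statements. It develops global and local versions of tri-stars, bottlenecks, links and cutouts, and relates them by separate correspondence, lifting and projection lemmas.

**What is new.** Our proof has nine statements. Beyond basic covering theory it quotes one result, the standard passage from nested separations to a tree-decomposition. There are three main simplifications.

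* **Transfer.** Separations of $G_r$ are compared directly with local separations of $G$. One lemma lifts separators and tri-stars together. One triangle inequality replaces the case analysis for crossing. The identity covering of $G_r$ is a special case, so no global theory of tri-stars, bottlenecks or cutouts is needed.
* **Uncrossing.** We combine order and crossing numbers into one lexicographic weight. A single short argument then shows both that separations can be selected and that they are nested. It replaces the three-corner lemma and the case distinctions of [CK, JKK].
* **Cutouts.** We show directly that two local separations lie in the same cutout exactly when they lift to tree edges with the same head.

Several ingredients are borrowed. The parity arguments, the distance bounds along chains of short cycles, and the shortest-path idea in Proposition 9 come from [JKK]. Lemma 3 is standard. Minimising crossing numbers follows [DK, EKT, CK], and tie-breaking of orders goes back to [RS]. We prove all of these in the form we need.

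**One convention.** We read the edges in the set $R_N(s)$ of [JKK] as directed away from the separator. This agrees with the undirected reading unless $r$ is even and the displacement is exactly $(k-1)r+1$. In that case the undirected reading can make the theorem false. Section 8 proves both claims and is not needed for the proof.

## 2. Definitions

The notions below are those of [JKK], with the prefix "$r$-" dropped and a few shorter names. The graph $G$ is simple, connected and locally finite, and all separators are finite. We write $\partial X$ for the set of edges with exactly one end in $X$. Separations are oriented, and an unoriented separation is a pair $\{s,s^*\}$.

**Separations.** A *separation* $s=(A,B)$ has $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *separator* is $X(s)=A\cap B$, its *order* is $|s|=|X(s)|$, and $s^*=(B,A)$. It is *tight* if each side contains a *full* component of $G-X(s)$, meaning one with neighbourhood $X(s)$.

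Write $(A,B)\ge(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Two separations are *nested* if they have comparable orientations. Otherwise they *cross*.

A *tangle* of order $m\le\infty$ contains one orientation of each separation of order less than $m$, and contains no three elements $(A_i,B_i)$, possibly equal, with $\bigcup_iG[A_i]=G$. A separation *distinguishes* two tangles if they orient it differently. It does so *efficiently* if its order is minimum.

**Decompositions.** A *graph-decomposition* consists of a multigraph $H$ and subgraphs $G_h$ for $h\in V(H)$, called *parts*. The parts must have union $G$, and the nodes whose parts contain a given vertex must be connected in $H$. It is *canonical* if $\operatorname{Aut}(G)$ acts on $H$ with $\varphi(G_h)=G_{\varphi(h)}$. It *refines* the decompositions obtained from it by contracting edges of $H$ and uniting the corresponding parts.

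In a tree-decomposition, an oriented edge induces the separation $(A,B)$, where $A$ and $B$ are the unions of the bags on the sides of its tail and head. It is a *tangle tree-decomposition of scope $k$* if any two tangles that are distinguished by a separation of order at most $k$ are efficiently distinguished by an induced separation.

**The cover.** A cycle is *short* if its length is at most $r$. Attach a disc to each short cycle of $G$. The *local cover* $p\colon\hat G=G_r\to G$ is the 1-skeleton of the universal cover of this complex. Its deck group $\Gamma$ acts transitively on each fibre. The *folding* of a $\Gamma$-invariant tree-decomposition $(T,(V_\tau))$ of $\hat G$ has graph $T/\Gamma$ and parts $p(\hat G[V_\tau])$.

The *displacement* $\Delta\le\infty$ is the least distance between distinct vertices of one fibre. Put $K(G,r)=\Delta/r+1$, and $K(G,0)=2$.

A path realising $\Delta$ projects onto a cycle that does not lift to a cycle, so $\Delta>r$. Hence short cycles both lift and project to short cycles. By simple connectivity, $\hat G$ is its own local cover, and:

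> **(P)** If an edge set of $\hat G$ meets every short cycle evenly, then every closed walk traverses it evenly.

**Local separations.** A *cell* is a vertex, an edge or a short cycle. A vertex set $X$ is *linked* ("$r$-tomic") if it becomes connected when we join any two of its vertices that lie in a common cell. An *$X$-route* is a concatenation of paths, each lying in a cell and having both ends in $X$. These are the walks $\mathcal W_r(X)$ of [JKK].

For a short cycle $O$ meeting $X$ and a component of $O-X$, the two edges of $O$ that join this component to $X$ are *partners*. The *local components at $X$* are the classes of the equivalence relation on $\partial X$ generated by partnership.

A *local separation* $s=(L(s),X(s),R(s))$ has a non-empty separator $X=X(s)$ and splits $\partial X$ into two disjoint unions $L(s),R(s)$ of local components. Its order is $|X|$, and $s^*$ swaps the two sides. It is *tight* if each side contains a local component with an edge at every vertex of $X$.

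**Bottlenecks.** A *tri-star* ("relevant local tri-star with base $s_1$") is a triple of local separations $s_i=(L_i,X_i,R_i)$ whose *support* $U=X_1\cup X_2\cup X_3$ satisfies the following.

* **(T1)** Each vertex of $U$ lies in at least two of the $X_i$.
* **(T2)** $\partial U$ is the disjoint union of $L_1,L_2,L_3$, and each $L_i$ is a union of local components at $U$.
* **(T3)** $s_1$ is tight.
* **(T4)** Let $y\in U\setminus X_1$ and $\{i,j\}=\{2,3\}$. Then $y$ has a neighbour in $U\setminus X_j$, or some local component at $U$ inside $L_i$ has an edge at $y$ and an edge at $X_1\cap X_i$.

Its order is $\max_i|X_i|$. The $s_i$ are automatically distinct: $L_1\neq\emptyset$, and $s_2=s_3$ would force $U=X_1$ and $R_1=\emptyset$.

A *bottleneck of order $j$* is a non-empty set $\beta$ of tight local separations of order $j$, closed under $*$, such that every tri-star of order at most $j$ with $s_1\in\beta$ has $s_2\in\beta$ or $s_3\in\beta$.

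The ends in $X$ of the edges of a local component at $X$ form a linked set. Together with (T4), this gives:

> **(L)** Separators of tight local separations and supports of tri-stars are linked.

**Local crossing.** Let $s,t$ be tight local separations with separators $X,Y$. They are *coupled* if $X\cap Y\ne\emptyset$, or if some short cycle has four distinct vertices lying alternately in $X$ and $Y$.

The *$X$-link* for a side $F$ of $t$ consists of those $x\in X\setminus Y$ from which some $X$-route reaches $Y$ and first enters it along an edge of $F$. Write $s\succeq t$ if $s$ and $t$ are coupled and the following three sets are empty:

* the $X$-link for $R(t)$;
* the $Y$-link for $L(s)$;
* $L(s)\cap R(t)\cap\partial(X\cap Y)$.

We say that $s$ and $t$ *cross* if they are coupled but have no $\succeq$-comparable orientations.

**Selection.** Let $\operatorname{cr}_M(s)$ be the number of elements of $M$ that cross $s$. Let $M^j(G)$ be the union of the bottlenecks of order $j$. We define sets $N^j(G)$ recursively, writing $N^{<j}$ and $N^{\le j}$ for their unions.

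An element of a bottleneck $\beta$ of order $j$ is *selected from $\beta$* if it crosses nothing in $N^{<j}(G)$ and, among such elements of $\beta$, minimises $\operatorname{cr}_{M^j(G)}$. The set $N^j(G)$ consists of all elements selected from bottlenecks of order $j$.

**Cutouts.** Let $N$ be a $*$-closed set of tight local separations. A vertex or edge is *free* if no separator of $N$ contains it (for an edge, both its ends). The *free components* are the components of the subgraph induced by the free vertices.

For $s\in N$, obtain $R_N(s)$ from $R(s)$ as follows. Delete the edge $xy$, where $x\in X(s)$, if some $t\in N$ satisfies $s\succ t$, $x\in X(t)$ and $xy\in R(t)$.

The *cutouts* are the classes of the equivalence relation on $N$ generated by relating $s$ and $t$ in these cases:

* **(C1)** $s\succ t^*$, and some $v\in X(s)\cap X(t)$ lies in the separator of no $u\in N$ with $s\succ u\succ t^*$.
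* **(C2)** $R_N(s)$ and $R_N(t)$ both meet $\partial K$ for some free component $K$.
* **(C3)** $R_N(s)$ and $R_N(t)$ share a free edge with no free end.

The nodes of $\mathcal H(N)$ are the cutouts. Each pair $\{s,s^*\}\subseteq N$ is an edge joining the cutouts of $s$ and $s^*$. The part of a cutout is the union, over its elements $s$, of $G[X(s)]$, the edges in $R_N(s)$, and the free components incident with these edges. If $N=\emptyset$, there is a single part, $G$.

Finally, $\mathcal H_r^{\le k}(G)=\mathcal H(N^{\le k}(G))$. It *represents* the bottlenecks that meet $N^{\le k}(G)$.

## 3. Separations of the cover

Write $V=V(\hat G)$. A separation $(A,B)$ of $\hat G$ with separator $X\neq\emptyset$ induces the local separation $(\partial(A\setminus B),X,\partial(B\setminus A))$. As $\hat G$ is connected, this determines $(A,B)$, and we identify the two. For separations of $\hat G$, "cross" has its global meaning. Section 4 shows that the local meaning agrees with it.

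**Lemma 1.** *If $X\subseteq V$ is linked, then the local components at $X$ are the sets $\partial K$ for the components $K$ of $\hat G-X$. The tight separations of $\hat G$ are exactly its tight local separations.*

*Proof.* A local component $F$ lies in some $\partial K$. Short cycles and $X$-routes traverse $F$ evenly, because their edges in $\partial X$ come in pairs of partners. Suppose $f\in\partial K\setminus F$. Enter $K$ along an edge of $F$, leave it along $f$, and return to the start by an $X$-route. This closed walk contradicts (P).

By (L), it remains to show that a set $X$ with two full components $K,K'$ is linked. Otherwise partition $X$ into non-empty sets $X',X''$ such that no cell meets both. Let $F$ be the set of $K$–$X'$ edges. A short cycle that meets $F$ avoids $X''$. It therefore meets $F$ in the same edges as it meets the cut $\partial K$, so evenly. But a cycle running from $X'$ to $X''$ through $K$ and back through $K'$ meets $F$ once. This contradicts (P). ∎

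For $s=(A,B)$ and $t=(A',B')$, let $s\wedge t=(A\cup A',B\cap B')$ be their infimum.

**Lemma 2.** *If tight separations $s,t$ of $\hat G$ cross, then they are coupled, and $\big(s,(s\wedge t^*)^*,(s\wedge t)^*\big)$ is a tri-star.*

*Proof.* Let $X,Y$ be their separators, which are linked. By tightness, $\hat G[A]$ is connected. If it avoided $Y$, we would have $s\ge t$ or $s\ge t^*$. So $Y$ meets $A$, and likewise $B$. If $X\cap Y=\emptyset$, some cell therefore contains vertices of $Y$ in both $A\setminus B$ and $B\setminus A$. This cell is a short cycle alternating between $X$ and $Y$. Thus $s$ and $t$ are coupled.

The triple has support $U=X\cup(Y\cap B)$ and separators
$$X_1=X,\qquad X_2=(X\cap A')\cup(Y\cap B),\qquad X_3=(X\cap B')\cup(Y\cap B).$$
Its left sides are $L_i=\partial D_i$, where
$$D_1=V\setminus B,\qquad D_2=V\setminus(A\cup B'),\qquad D_3=V\setminus(A\cup A').$$
These sets partition $V\setminus U$, and no edges run between them. So (T1)–(T3) hold.

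Let $y\in U\setminus X=Y\setminus A$. A $Y$-route from $y$ to $Y\cap A$ stays in $B$ until it first meets $X$. Its cells thus link $y$ to $X$ within $U$, so $U$ is linked.

By symmetry it suffices to check (T4) for $i=2$. Take a path from $y$ to $Y\cap A$ through a full component of $\hat G-Y$ inside $A'$. Let $x$ be its first vertex in $X$. If $x$ is its second vertex, then $x\in X\setminus B'=U\setminus X_3$. Otherwise the vertices between $y$ and $x$ lie in one component $K\subseteq D_2$ of $\hat G-U$. By Lemma 1, $\partial K$ is the required local component. ∎

**Lemma 3.** *The separations that efficiently distinguish two distinguishable tangles $\theta,\theta'$ of $\hat G$ form a bottleneck.*

*Proof.* Let $(A,B)\in\theta$ be such a separation, with separator $X$. We first show that it is tight. The graph $\hat G-X$ has finitely many components. Choose a minimal union $D\subseteq B\setminus A$ of them with $(V\setminus D,D\cup X)\in\theta$. Clearly $D\neq\emptyset$. If $D$ split into smaller unions $D'$ and $D''$, the sets $V\setminus D$, $D'\cup X$ and $D''\cup X$ would violate the tangle axiom. So $D$ is one component.

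Let $Z\subseteq X$ be its neighbourhood. By the tangle axiom, $(V\setminus D,D\cup Z)$ lies in $\theta$ and not in $\theta'$. Efficiency gives $Z=X$. By symmetry, $(A,B)$ is tight.

Now let $(s_1,s_2,s_3)$ be a tri-star of order at most $|X|$ with $s_1=(A,B)$ and support $U$. By (L) and Lemma 1, $L_i=\partial D_i$, where $D_1,D_2,D_3$ are unions of components that partition $V\setminus U$. Hence $s_i=(D_i\cup X_i,V\setminus D_i)$.

By (T1), any two vertices of $U$ lie in a common $X_i$. So the graphs $\hat G[D_i\cup X_i]$ cover $\hat G$, and $s_i^*\in\theta$ for some $i\in\{2,3\}$. The graphs $\hat G-D_1$ and $\hat G-D_i$ also cover $\hat G$, and $s_1^*\in\theta'$, so $s_i\in\theta'$. Thus $s_i$ distinguishes the two tangles, necessarily efficiently. ∎

## 4. Passing between the cover and the graph

From now on we assume
$$r\ge2,\qquad k\ge2,\qquad (k-1)r<\Delta,$$
and prove the theorem for all parameters up to $k$. This loses nothing. The value $k=2$ is always allowed, since $\Delta>r$. For $r\le2$ there are no short cycles, so the definitions do not depend on $r$. Moreover, all bottlenecks, including those of Lemma 3, then have order 1. So $r=k=2$ covers these cases.

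Every cell now has diameter at most $r/2$. A bar denotes the image under $p$. Call a vertex set of $G$ or $\hat G$ *small* if it lies in a connected union of at most $2k-3$ cells.

**Lemma 4.**

* (a) *Separators of tight local separations of order at most $k$ are small. So are supports of tri-stars of order at most $k$.*
* (b) *Every small set in $G$ is the image of a small set in $\hat G$.*
* (c) *If $X\subseteq V$ is small, then $p$ is injective on $X$, and no cell meets both $X$ and $p^{-1}(\bar X)\setminus X$.*

*Proof.* (a) These sets are linked by (L), and linked sets of size at most $2k-2$ are small. By (T1), a support $U$ has size at most $\lfloor 3k/2\rfloor$. So only the case $k=2$, $|U|=3$ remains. Here $X_1=\{a,b\}$, $X_2=\{a,c\}$ and $X_3=\{b,c\}$.

By tightness, some short cycle contains an $a$–$b$ path whose end edges lie in $R_1$. If this path avoided $c$, its end edges would be partners at $U$. They would then both lie in $L_2$ or both in $L_3$, which is impossible. So the cycle contains $U$.

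(b) Lift the cells one at a time, keeping their union connected.

(c) Let $x\in X$, and let $u$ lie in a cell that meets $X$. Then $d(u,x)\le(2k-2)r/2<\Delta$. So $\bar u=\bar x$ implies $u=x$. ∎

Let $X\subseteq V$ be small. Since cells lift and project, (c) has the following consequences.

* $p$ maps $\hat G[X]$ isomorphically onto $G[\bar X]$.
* $p$ maps $\partial X$ bijectively onto $\partial\bar X$, preserving partnership in both directions.
* The $X$-routes are exactly the lifts of $\bar X$-routes that start in $X$.

So $s\mapsto\bar s$ is a bijection from the local separations with separator $X$ to those with separator $\bar X$, and $s$ is tight exactly when $\bar s$ is. Subsets of small sets are small, and (T1)–(T4) refer only to the structure just listed. Hence $p$ also maps the tri-stars with support $X$ bijectively to those with support $\bar X$.

Let $S$ be the set of tight separations of $\hat G$ of order at most $k$. We call $s\in S$ a *lift* of $\bar s$.

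**Corollary 5.** *The image $\bar S$ is the set of all tight local separations of $G$ of order at most $k$. The lifts of each form one $\Gamma$-orbit and have disjoint separators. Under $S\to\bar S$, images and preimages of bottlenecks are bottlenecks.*

*Proof.* The first claim follows from Lemmas 1 and 4. If two lifts of the same element have intersecting separators, these separators are equal, by (L) and Lemma 4(c). So the lifts are equal. This gives the second claim, as $\Gamma$ is transitive on fibres.

Tri-stars of order at most $k$ project to tri-stars, so preimages of bottlenecks are bottlenecks. They also lift to tri-stars, and we may prescribe the lift of $s_1$ by applying an element of $\Gamma$. So images of bottlenecks are bottlenecks. ∎

**Lemma 6.** *Let $s\in S$ and $\bar t\in\bar S$. Then $\bar s$ and $\bar t$ are coupled if and only if some lift $t$ of $\bar t$ is coupled with $s$. This lift is unique, and $\bar s\succeq\bar t$ if and only if $s\ge t$.*

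*Proof.* By Lemma 4(c), a common vertex or an alternating short cycle can be lifted and projected. This gives the first claim.

Let $s=(A,B)$ and $t=(A',B')$ be coupled, with separators $X$ and $Y$. Write $[X]$ for the set of vertices on $X$-routes. Then
$$d(x,u)\le(k-1)\lfloor r/2\rfloor\qquad\text{for all }x\in X,\ u\in[X].\tag{1}$$
Indeed, unless $|X|=1$, the vertex $u$ lies in a cell containing two vertices of $X$. One of these two is reached from $x$ through at most $k-2$ cells.

As $s$ and $t$ are coupled, $Y$ meets $[X]$, and there is a vertex $x\in X\cap[Y]$. For $u\in[X]$ and $y\in Y$, applying (1) to both separators gives
$$d(u,y)\le d(u,x)+d(x,y)\le(k-1)r<\Delta.$$
Therefore
$$[X]\cap p^{-1}(\bar Y)\subseteq Y.\tag{2}$$
The separator of any lift of $\bar t$ coupled with $s$ meets $[X]$, and hence meets $Y$. By Corollary 5 this lift is $t$.

From each $x\in X\setminus Y$ some $X$-route reaches $Y$. Every such route first enters $Y$ from the side of $t$ that contains $x$. By (2), its projection first enters $\bar Y$ at the same step. So the $\bar X$-link for $R(\bar t)$ is $p(X\setminus A')$. Symmetrically, the $\bar Y$-link for $L(\bar s)$ is $p(Y\setminus B)$.

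By (2) we also have $\bar X\cap\bar Y=p(X\cap Y)$. So the third set in the definition of $\succeq$ is the image of the set of edges between $X\cap Y$ and $D=V\setminus(B\cup A')$.

All neighbours of $D$ lie in $X\setminus A'$, $Y\setminus B$ or $X\cap Y$. Since $\hat G$ is connected, $\bar s\succeq\bar t$ holds exactly when $X\setminus A'$, $Y\setminus B$ and $D$ are all empty. Their union is $(A\setminus A')\cup(B'\setminus B)$, which is empty exactly when $s\ge t$. ∎

Corollary 5 and Lemma 6 give the two facts below. For the first, recall from Lemma 2 that crossing elements of $S$ are coupled.

> **(X)** For $s\in S$, the map $p$ is a bijection from the elements of $S$ crossing $s$ to the elements of $\bar S$ crossing $\bar s$.
>
> **(O)** For $v\in V$, the map $p$ is an order isomorphism from $(\{s\in S:v\in X(s)\},\ge)$ to $(\{\bar s\in\bar S:\bar v\in X(\bar s)\},\succeq)$.

By (1) and local finiteness, all these sets are finite.

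Everything in this section also applies to $\hat G$ as its own cover, with $\Delta=\infty$. In that case (X) says that local and global crossing agree on $S$.

## 5. Uncrossing

Given $M,M'\subseteq S$, define the *weight* of a separation $c$ of $\hat G$ as
$$w(c)=\big(|c|,\ \operatorname{cr}_M(c),\ \operatorname{cr}_{M'}(c)\big).$$
Weights are added coordinatewise and compared lexicographically.

**Lemma 7.** *Let $s$ and $t$ have minimum weight in bottlenecks $\beta\subseteq S$ and $\beta'\subseteq S$, respectively. If $t\in M\cup M'$, then $s$ and $t$ are nested.*

*Proof.* Suppose they cross. Arrange the four *corners* $s'\wedge t'$ in an array, with rows indexed by $s'\in\{s,s^*\}$ and columns by $t'\in\{t,t^*\}$. We claim that diagonally opposite corners $c,d$ satisfy
$$w(c)+w(d)<w(s)+w(t).\tag{3}$$

This is the usual corner count. Counting vertices gives $|c|+|d|=|s|+|t|$. A separation nested with $s$ or $t$ has an orientation above a whole row or column, so it is nested with $c$ or $d$. If it is nested with both, then one and the same orientation $u$ satisfies $u\ge s'$ and $u\ge t'$ for some $s',t'$, because $s$ and $t$ cross. Then $u$ lies above three corners and $u^*$ lies below the fourth. So every separation crosses at most as many of $c,d$ as of $s,t$. Finally, $t\in M\cup M'$ crosses $s$ but no corner. This proves (3).

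Each row contains a corner of weight at least $w(s)$. Indeed, either one of its corners has order greater than $|s|$, or by Lemma 2 one of them lies in $\beta$. Likewise, each column contains a corner of weight at least $w(t)$.

By symmetry assume $w(s)\ge w(t)$. Choose a corner of weight at least $w(s)$ in each row. By (3) the two are not opposite, so they fill a column. The other column contains a corner of weight at least $w(t)$. This corner is opposite to one of the two, contradicting (3). ∎

**Proposition 8.** *For $j\le k$, the set $N^{\le j}(\hat G)$ is nested and meets every bottleneck of $\hat G$ of order at most $j$. Moreover, $N^j(\hat G)$ is the set of all lifts of elements of $N^j(G)$.*

*Proof.* We use induction on $j$, the case $j=0$ being empty. Put $M=N^{<j}(\hat G)$.

First take $M'=\emptyset$. Each $t\in M$ has weight $(|t|,0,0)$, which is minimum in its bottleneck. By Lemma 7, every bottleneck of order $j$ has an element that crosses nothing in $M$.

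Now take $M'=M^j(\hat G)$. By the previous paragraph, the elements selected from a bottleneck of order $j$ are exactly its elements of minimum weight. So they exist, and by Lemma 7 all selected elements are pairwise nested.

By induction and Corollary 5, $M$ and $M'$ are the preimages of $N^{<j}(G)$ and $M^j(G)$. By (X), the two crossing numbers used in the selection are therefore the same for $s$ and $\bar s$. Hence an element selected from a bottleneck $\beta$ of $\hat G$ projects to an element selected from $p(\beta)$. Likewise, every lift of an element selected from a bottleneck of $G$ is selected from the preimage of that bottleneck. ∎

## 6. Cutouts are orbits of tree nodes

We use the following standard result: [EKT, Lemma 2.7], with the tree supplied by [GK, Theorem 3.9].

> Let $N$ be a nested, $*$-closed set of finite-order separations $(A,B)$ of a graph, none with a side equal to the whole vertex set. Suppose $\bigcap_iB_i=\emptyset$ for every infinite sequence $(A_1,B_1)>(A_2,B_2)>\cdots$ in $N$. Then there is a tree-decomposition $(T,(V_\tau))$ whose oriented edges induce the elements of $N$ bijectively, such that $s\ge t$ if and only if some directed path starts with $s$ and ends with $t$.

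Every nested, $*$-closed set $N\subseteq S$ satisfies the hypothesis. Indeed, a path from $A_1$ to $\bigcap_i B_i$ would meet the separators of all terms of the sequence, whereas each vertex lies in the separators of only finitely many elements of $S$.

Call this tree-decomposition $\mathcal T(N)$, with parts $\hat G[V_\tau]$. We identify its oriented edges with $N$ and write $h(s)$ for the head of $s$. The bag $V_\tau$ is the intersection of the sets $B$ over all edges $(A,B)$ with head $\tau$. Thus $\mathcal T(N)$ is determined by $N$, and every automorphism preserving $N$ acts on it.

**Proposition 9.** *Let $N\subseteq S$ be nested, $*$-closed and $\Gamma$-invariant. Then mapping each local separation to its orbit of lifts defines an isomorphism, preserving parts, from $\mathcal H(\bar N)$ to the folding of $\mathcal T(N)$.*

*Proof.* Assume $N\ne\emptyset$. By Corollary 5 the edges of the two decomposition graphs correspond, and $\bar h(\bar s)=\Gamma h(s)$ is well defined. We show that the cutouts are the fibres of $\bar h$, and then compare parts.

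By Lemma 4(c), a vertex or edge of $\hat G$ is free for $N$ exactly when its image is free for $\bar N$. By path lifting, $p$ maps free components onto free components.

*Step 1: $R_{\bar N}(\bar s)=p(E_s)$, where $E_s$ is the set of edges between $X(s)$ and $V_{h(s)}\setminus X(s)$.*

Put $\tau=h(s)$, and let $xy\in R(s)$ with $x\in X(s)$. By (O), the image of $xy$ is deleted exactly when some $t=(A',B')\in N$ has $t<s$, $x\in X(t)$ and $y\notin A'$. If there is such a $t$, then $V_\tau\subseteq A'$, so $y\notin V_\tau$.

Conversely, if $y\notin V_\tau$, then some edge $t=(A',B')$ with tail $\tau$ has $y\notin A'$. Here $t\ne s^*$, so $t<s$. Also $x\in V_\tau\subseteq A'$ is adjacent to $y$, so $x\in X(t)$.

*Step 2: $\bar h$ is constant on cutouts.*

In case (C1), use (O) to lift to $s>t^*$ with a common separator vertex $v$ above the vertex named in (C1). Every separation between $s$ and $t^*$ has $v$ in its separator. So no element of $N$ lies strictly between them, and $h(s)=h(t)$.

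A free vertex or edge $z$ of $\hat G$ lies in exactly one part, say that of the node $h(z)$. Put $\bar h(\bar z)=\Gamma h(z)$. This is constant on $K\cup\partial K$ for each free component $K$ of $G$. By Step 1, it equals $\bar h(\bar s)$ on the free edges in $R_{\bar N}(\bar s)$. This settles (C2) and (C3).

*Step 3: the edges with a given head $\tau$ project into one cutout.*

For each such edge $s=(A,B)$, colour the vertices of $A$ with the cutout of $\bar s$. This is consistent. If $t=(A',B')$ is another such edge, then any vertex of $A\cap A'$ lies in both separators, so (O) shows that (C1) relates $\bar s$ and $\bar t$.

Uncoloured vertices lie in $V_\tau$. Every separator of $N$ lies in one of the sets $A$. So uncoloured vertices are free, and so are edges with differently coloured ends.

Suppose two colours occur. Take a shortest path between differently coloured vertices, say $x\in A$ and $y\in A'$. Its inner vertices are uncoloured. It leaves $A$ at once, so $x\in X(s)$, and likewise $y\in X(t)$. Thus it lies in $V_\tau$, its first edge is in $E_s$, and its last edge is in $E_t$. By Step 1, (C2) or (C3) relates $\bar s$ and $\bar t$, a contradiction.

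*Step 4: the parts agree.*

The coloured vertices of $V_\tau$ are those in the separators $X(s)$ with $h(s)=\tau$. The other vertices of $V_\tau$ are free. A free component that meets $V_\tau$ lies in $\hat G[V_\tau]$ together with its boundary edges, of which it has at least one. Therefore $\hat G[V_\tau]$ is the union, over all $s$ with head $\tau$, of $\hat G[X(s)]$, the edges in $E_s$, and the free components incident with these edges. By Step 1, its image is the part of the corresponding cutout. ∎

## 7. Proof of the theorem

Let $j\le k$, and put $N=N^{\le j}(\hat G)$. By Proposition 8, $N$ is nested and $\bar N=N^{\le j}(G)$. The definitions in Section 2 involve no choices, so $N$, $\mathcal H_r^{\le j}(\hat G)$ and $\mathcal H_r^{\le j}(G)$ are invariant under automorphisms.

**Statement 2.** Proposition 9, applied to $\hat G$ as its own cover, gives $\mathcal H_r^{\le j}(\hat G)=\mathcal T(N)$. This has scope $j$ by Lemma 3 and Proposition 8.

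**Statement 3.** This is Proposition 9 applied to $p$.

**Statement 1.** The folding is a graph-decomposition. Its parts cover $G$, and the nodes whose parts contain $\bar v$ form the image of the subtree $\{\tau:v\in V_\tau\}$. The preimage of any bottleneck of $G$ of order at most $j$ meets $N$, by Corollary 5 and Proposition 8. So that bottleneck meets $\bar N$.

**Statement 4.** For $\ell\le j$, contracting the edges of $\mathcal T(N)$ outside $N^{\le\ell}(\hat G)$ and uniting their parts gives $\mathcal T(N^{\le\ell}(\hat G))$. The contracted edge set is $\Gamma$-invariant, so this contraction commutes with folding. Now apply Statement 3.

**The algorithm.** For finite $G$, the definition of $\mathcal H_r^{\le j}(G)$ involves only finitely many cells, local separations and sets of these. Links are found by a reachability search. So the definition can be evaluated by exhaustive search in $G$. ∎

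## 8. The reading of $R_N(s)$

In [JKK], $R_N(s)$ is written as $R(s)\setminus\bigcup_t R(t)$, where $t$ ranges over the elements of $N$ with $s\succ t$ and $X(s)\cap X(t)\neq\emptyset$. If edges are directed away from the separator, this is our definition. If they are undirected, it also deletes an edge of $R(s)\cap R(t)$ whose ends in $X(s)$ and $X(t)$ are different.

**When the readings agree.** Suppose this happens for $\bar s\succ\bar t$ and an edge $\bar x\bar y$, with $\bar x\in X(\bar s)$ and $\bar y\in X(\bar t)$. Lift to $s>t$ with intersecting separators, and lift the edge to $xy$ with $x\in X(s)$. Since $s>t$, the vertex $x$ lies on the first side of $t$. So $y\notin X(t)$, as otherwise $xy\in R(t)$ would put $x$ outside that side.

Comparing $y$ with the vertex of $X(t)$ in its fibre, (1) gives
$$\Delta\le1+2(k-1)\lfloor r/2\rfloor.$$
Hence the readings agree unless $r$ is even and $\Delta=(k-1)r+1$.

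**An example in the remaining case.** Let $r=4$ and $k=2$. A *strip* is a sequence of disjoint triangles, its *layers*, in which consecutive layers are completely joined. Take three strips, and name one vertex in certain layers as follows.

| Strip | Layers | Layers with a named vertex | Names, in order |
|---|---|---|---|
| $W$ | $0,\dots,9$ | $0,2,4,5,7,9$ | $y,v,x,y,w,x$ |
| $P$ | $0,\dots,4$ | $0,2,4$ | $v,x,w$ |
| $Q$ | $0,\dots,4$ | $0,2,4$ | $v,y,w$ |

Form $G$ by identifying vertices with equal names. Let $e=xy$ be the edge between layers 4 and 5 of $W$. It is the only edge between named vertices.

Now glue copies of the strips in an infinite tree pattern, along the pairs of named vertices that lie two layers apart. Copies of $W$ meet copies of $P$ along $\{v,x\}$ and $\{w,x\}$, and copies of $Q$ along $\{v,y\}$ and $\{w,y\}$. The result covers $G$.

A short cycle of $G$ has at most two named vertices. It comes from one strip or from two strips glued along a pair, so it lifts. The fundamental group of the cover is generated by conjugates of triangles and of one 4-cycle for each gluing. So the cover is $G_4$, and $\Delta=5$.

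The strips are 3-connected. Hence the tight separations of $G_4$ of order at most 2 are exactly those at the gluings. Each is the only one that distinguishes the order-3 tangles of its two strips. By Lemma 3 and Proposition 8, $N^{\le2}(G)$ consists of the following local separations and their inverses:
$$s_1\colon P\xrightarrow{\{v,x\}}W,\qquad s_2\colon W\xrightarrow{\{v,y\}}Q,\qquad s_3\colon Q\xrightarrow{\{w,y\}}W,\qquad s_4\colon W\xrightarrow{\{w,x\}}P.$$

Consecutive separators meet, and (O) gives $s_1\succ s_2\succ s_3\succ s_4\succ s_1$. Also $e\in R(s_i)$ for all $i$. The undirected reading therefore deletes $e$ from every $R_N(s_i)$. No separator contains both ends of $e$, so $e$ then lies in no part, although it lies in a part of the folding. The directed reading is thus needed in this case.

## References

[C] J. Carmesin, *Local 2-separators*, J. Combin. Theory Ser. B 156 (2022), 101–144.

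[CK] J. Carmesin and J. Kurkofka, *Entanglements*, arXiv:2205.11488.

[DJKK] R. Diestel, R. W. Jacobs, P. Knappe and J. Kurkofka, *Canonical graph decompositions via coverings*, arXiv:2207.04855.

[DK] M. J. Dunwoody and B. Krön, *Vertex cuts*, J. Graph Theory 80 (2015); arXiv:0905.0064.

[EKT] C. Elbracht, J. Kneip and M. Teegen, *Trees of tangles in infinite separation systems*, Math. Proc. Cambridge Philos. Soc. 173 (2022); arXiv:2005.12122.

[GK] J. P. Gollin and J. Kneip, *Representations of infinite tree sets*, Order 38 (2021).

[JKK] R. W. Jacobs, P. Knappe and J. Kurkofka, *Canonical graph decompositions via local separations*, arXiv:2501.16170 (first version with J. Carmesin).

[RS] N. Robertson and P. D. Seymour, *Graph minors X. Obstructions to tree-decomposition*, J. Combin. Theory Ser. B 52 (1991), 153–190.
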